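\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Classifying $\Z$-disks in $\CP$ by blowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway, Dai and Miller classified the locally flat disks in a punctured $\CP$ that have a given boundary knot and whose complement has fundamental group $\Z$. Each such disk comes from a crossing change, and is determined by the class of the crossing circle in the Alexander module. We give a short proof. We show that a suitable crossing circle bounds an embedded disk in the complement of the given one; cutting along it reduces the problem to the $4$-ball. The obstruction to this embedding is a parity that does not involve the fundamental group, so it can be evaluated in the ambient manifold, where it vanishes. We also shorten the enumeration of these disks for quadratic Alexander polynomials.
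\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\Z$-disk} is a locally flat, properly embedded disk whose complement has fundamental group~$\Z$. In the $4$-ball these are understood: a knot with Alexander polynomial one bounds such a disk \cite{Fre82,FQ90}, and no knot bounds more than one up to isotopy rel.\ boundary \cite{CP21}. In $P:=\CP\setminus\mathring B^4$, a knot can bound infinitely many, and Conway, Dai and Miller have classified them \cite{CDM24}. This article gives a short proof of their classification (Theorem~\ref{thm:Main}) by reducing it to the case of the ball. Their existence criterion (Theorem~\ref{thm:Existence}) is a by-product, and we also simplify the proof of their enumeration (Theorem~\ref{thm:Count}).

\medbreak

Set $\Lambda:=\Z[t^{\pm1}]$. For an oriented knot $K\subset S^3=\partial P$, let $E_K$ be the exterior, $E_K^\infty$ its infinite cyclic cover, and $\Bl_K$ the Blanchfield form on $H_1(E_K^\infty)$. As in \cite{CDM24}, the Alexander polynomial $\Delta_K$ is normalized to be symmetric with $\Delta_K(1)=-1$.

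\subsection{Existence of $\Z$-disks}

Let $\gamma\subset E_K$ be an oriented curve that is unknotted in $S^3$ and has linking number zero with $K$. Surgery on $\gamma$ with framing $-1$ returns $S^3$ and turns $K$ into a knot $J$; this is a \emph{positive generalized crossing change}. We call $\gamma$ a \emph{surgery curve} if $J$ has Alexander polynomial one. We call $\gamma$ a \emph{crossing circle} if it bounds an embedded disk in $S^3$ that meets $K$ transversely in two points of opposite sign. In that case the surgery turns one positive crossing into a negative one.

\begin{theorem}[{\cite[Theorem 1.1]{CDM24}}]
\label{thm:Existence}
These conditions on a knot $K$ are equivalent:
\begin{enumerate}
\item $K$ bounds a $\Z$-disk in $P$;
\item $\Bl_K$ is isometric to the form $(u,v)\mapsto u\overline v/\Delta_K$ on $\Lambda/(\Delta_K)$;
\item $K$ has a surgery curve that is a crossing circle;
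\item $K$ has a surgery curve.
\end{enumerate}
\end{theorem}

\subsection{Classification of $\Z$-disks}

A surgery curve $\gamma$ gives a $\Z$-disk $D_\gamma\subset P$ with boundary~$K$, obtained by capping off with a $\Z$-disk for $J$ in $D^4$; see Definition~\ref{def:Dgamma}. It is called a \emph{generalized crossing change $\Z$-disk}, or a \emph{crossing change $\Z$-disk} if $\gamma$ is a crossing circle. Write $\wt\gamma$ for a lift of $\gamma$ to $E_K^\infty$. Let $\mathcal D(K)$ be the set of $\Z$-disks in $P$ with boundary $K$, up to isotopy rel.\ boundary. The group $\langle t\rangle$ of powers of $t$ acts on
\[
\G_K:=\{x\in H_1(E_K^\infty)\mid \Lambda x=H_1(E_K^\infty)\text{ and }\Bl_K(x,x)=1/\Delta_K\}.
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{CDM24}}]
\label{thm:Main}
For every knot $K$, the following hold.
\begin{enumerate}
\item Each class in $\mathcal D(K)$ contains a crossing change $\Z$-disk.
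\item For surgery curves $\gamma_0$ and $\gamma_1$, the disks $D_{\gamma_0}$ and $D_{\gamma_1}$ are isotopic rel.\ boundary exactly when $[\wt\gamma_0]=t^k[\wt\gamma_1]$ in $H_1(E_K^\infty)$ for some $k\in\Z$.
\item The assignment $D_\gamma\mapsto[\wt\gamma]$ is a bijection $\mathcal D(K)\to\G_K/\langle t\rangle$.
\end{enumerate}
\end{theorem}

Here is the idea of the proof. A $\Z$-disk $D$ determines a class in $\G_K/\langle t\rangle$, which we represent by a crossing circle $\gamma$ with equivariant self-linking number exactly $1/\Delta_K$. Then $\gamma$ bounds an immersed disk $A$ in the complement of $D$ whose double points cancel algebraically. The one remaining obstruction to embedding $A$ is the parity of the number of intersections between $A$ and its Whitney disks. This number does not change if we forget $D$. In $P$, however, $A$ is homotopic to an embedding because $\gamma$ is unknotted, and this forces the number to be even. So $A$ can be embedded in the complement of $D$. Removing a neighborhood of $A$ blows $P$ down to a $4$-ball, where $D$ is unique.

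\subsection{Knots with quadratic Alexander polynomial}

A trivial or quadratic Alexander polynomial equals $\Delta_n:=nt-(2n+1)+nt^{-1}$ for some $n\in\Z$. Let $U_n$ be the group of $u\in\Lambda/(\Delta_n)$ with $u\overline u=1$, and let $\Omega(n)$ be the number of distinct primes dividing $n$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.7]{CDM24}}]
\label{thm:Count}
If $\Delta_K=\Delta_n$ and $\mathcal D(K)$ is nonempty, then $\mathcal D(K)$ is in bijection with $U_n/\langle t\rangle$. With $p$ denoting a prime and $k\geq1$,
\[
U_n/\langle t\rangle\cong
\begin{cases}
\{1\}&\text{if $n=0,-1$},\\
\Z/2&\text{if $n=1,2$, or $n=-p^k$ with $k$ odd},\\
\Z/4&\text{if $n=-p^k$ with $k$ even}.
\end{cases}
\]
For every other $n$ this group is infinite. Its rank is then $\Omega(n)$ if $n>0$ and $\Delta_n$ is irreducible, and $\Omega(n)-1$ otherwise.
\end{theorem}

\subsection{Further context and related work}

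The proof of Theorem~\ref{thm:Main} in \cite{CDM24} obtains uniqueness from the Conway--Powell classification of $\Z$-surfaces \cite[Theorem~1.3]{CP23}. That result rests on gluing Hermitian forms along their boundary linking forms and on the classification of closed $4$-manifolds with fundamental group $\Z$. Realization is quoted from Borodzik and Friedl \cite{BF14}, and the Smale conjecture is used to show that $D_\gamma$ is independent of choices. The related classifications in \cite{CPP22}, and in \cite{CM24} for immersed disks, also proceed by classifying exteriors.

None of these results is used here. We keep three standard inputs of \cite{CDM24}: the existence and the uniqueness of $\Z$-disks in $D^4$, and the mapping class group of $P$. In place of the classification of $\Z$-surfaces we use Freedman's recognition of the $4$-ball and the Freedman--Quinn criterion for embedding a single disk. These inputs are stated in Section~\ref{sub:Tools}.

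The new step is the blow-down in Proposition~\ref{prop:BlowDown}. It is in the spirit of \cite[Chapter~10]{FQ90}, where connected summands are split off by embedding spheres. The invariant of Section~\ref{sec:Invariant} is that of \cite{CDM24}. The band moves in Proposition~\ref{prop:Realize} adapt the method of \cite[Lemma~5.5]{BF14} to a single curve, while Lemma~\ref{lem:Surgery} replaces the four-dimensional determinant calculations of that paper. In Section~\ref{sec:Units}, the quadratic ring, the ideal $(p,\xi)$ and the use of a norm estimate come from \cite{CDM24}; we organize them with valuations, as in the usual proof of the $S$-unit theorem. For recent arithmetic work on the conditions of Theorem~\ref{thm:Existence}, see \cite{BP26}.

\subsection*{Organization}

Section~\ref{sec:Background} fixes notation and states the results we quote. Section~\ref{sec:Invariant} defines the invariant of a $\Z$-disk, and Section~\ref{sec:Crossing} realizes its values by crossing changes. Section~\ref{sec:Classification} proves Theorem~\ref{thm:Main}. Section~\ref{sec:Units}, which is purely algebraic, proves Theorem~\ref{thm:Count}.

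\subsection*{Conventions}

Manifolds are topological and oriented, embeddings are locally flat, and isotopies are ambient. Boundaries are oriented with the outward normal first. We use normal bundles, transversality and generic immersions as provided by \cite[Chapters~8 and~9]{FQ90}, and $\nu$ denotes an open tubular neighborhood. A bar denotes the involution $t\mapsto t^{-1}$.

\section{Background material}
\label{sec:Background}

We recall equivariant linking and intersection numbers (Section~\ref{sub:Linking}), state the four-dimensional results we need (Section~\ref{sub:Tools}), and fix a model for $P$ (Section~\ref{sub:Model}).

\subsection{Linking and intersection numbers}
\label{sub:Linking}

Classically, $H_2(E_K^\infty)=0$, and $H_1(E_K^\infty)$ has a square presentation matrix with determinant $\Delta_K$ up to a unit. So $\Delta_K$ annihilates $H_1(E_K^\infty)$. If this module is cyclic, then its annihilator equals its Fitting ideal $(\Delta_K)$.

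Let $z,z'$ be $1$-cycles in $E_K^\infty$, with $z$ disjoint from all translates of $z'$. Choose a $2$-chain $F$ with $\partial F=\Delta_K z$ and set
\[
\lk_t(z,z'):=\frac1{\Delta_K}\sum_k (F\cdot t^kz')\,t^k\in\Q(t).
\]
This pairing is Hermitian, its reduction modulo $\Lambda$ is $\Bl_K$, and its value at $t=1$ is the linking number of the projections in $S^3$; see e.g.\ \cite[Section~3]{BF14}.

For a knot $\gamma\subset E_K$ that has linking number zero with $K$, let $\ell$ be its $(-1)$-framed longitude. Using adjacent lifts, define
\[
L(\gamma):=\lk_t(\wt\gamma,\wt\ell).
\]
Then $L(\gamma)$ takes the value $-1$ at $t=1$. It is symmetric, because an isotopy in a tubular neighborhood interchanges $\gamma$ and $\ell$.

In the infinite cyclic cover of a $4$-manifold, we write $\lambda(A,A'):=\sum_k(A\cdot t^kA')\,t^k\in\Lambda$ for relative $2$-cycles $A,A'$ such that $\partial A$ misses all translates of $\partial A'$. When $A$ is an absolute cycle, this is the equivariant intersection pairing on homology.

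\subsection{Results from four-dimensional topology}
\label{sub:Tools}

\begin{theorem}
\label{thm:Tools}
\leavevmode
\begin{enumerate}
\item \textup{\cite{Fre82}} A compact contractible $4$-manifold with boundary $S^3$ is homeomorphic to $D^4$.
\item \textup{\cite[Theorem 11.7B]{FQ90}, \cite[Theorem 1.2]{CP21}} A knot with Alexander polynomial one bounds a $\Z$-disk in $D^4$. Two $\Z$-disks in $D^4$ with the same boundary are isotopic rel.\ boundary.
\item \textup{\cite[Corollary C]{OP22}} A homeomorphism of $P$ that is the identity on $\partial P$ and on $H_2(P)$ is isotopic to the identity rel.\ boundary.
\end{enumerate}
\end{theorem}

Let $A$ be a generically immersed disk in a $4$-manifold $M$, with boundary embedded in $\partial M$. Wall's self-intersection number $\mu(A)$ vanishes exactly when the double points of $A$ can be paired by Whitney disks. A collection $\W$ of such disks can be, and always will be, chosen to consist of framed, generically immersed disks with disjointly embedded boundaries and with interiors transverse to $A$. Let $\tau(A,\W)\in\Z/2$ be the number of points in which these interiors meet $A$.

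\begin{theorem}[{\cite[Sections 10.5 and 10.8]{FQ90}, \cite{Sto94}}]
\label{thm:Embed}
Suppose that $\mu(A)=0$.
\begin{enumerate}
\item Assume that $\pi_1(M)\cong\Z$, that $\lambda(e,A)=1$ for some $e\in\pi_2(M)$, and that $\tau(A,\W)=0$ for some $\W$. Then $A$ is regularly homotopic rel.\ boundary to an embedded disk that meets some immersed sphere transversely in exactly one point.
\item Assume that $M$ is simply connected, that $A\cdot y\equiv y\cdot y \pmod 2$ for all $y\in H_2(M)$, and that $A$ is homotopic rel.\ boundary to an embedding. Then $\tau(A,\W)=0$ for every $\W$.
\end{enumerate}
\end{theorem}

A modern reference is \cite{KPRT24}. Part (1) is contained in Theorems~1.2 and~1.6 there. Part (2) is contained in Theorem~1.9 there, since a characteristic disk is $b$-characteristic and homotopic disks with $\mu=0$ are regularly homotopic; see Sections~1.2 and~1.4 of that paper.

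\subsection{A model for $P$}
\label{sub:Model}

As in \cite{CDM24}, fix an oriented unknot $c\subset S^3$ and write
\[
P=-\big((S^3\times[0,1])\cup h^2\big)\cup D^4,
\]
where $h^2$ is a $(-1)$-framed $2$-handle attached along $c\times\{1\}$ and $\partial P=S^3\times\{0\}$. Given an oriented unknot $\gamma\subset S^3$, choose an ambient isotopy $f_s$ with $f_0=\operatorname{id}$ and $f_1(\gamma)=c$ as oriented curves. The trace of $\gamma$ and the core of $h^2$ form an embedded disk $C_\gamma\subset P$ with oriented boundary $\gamma$. All these disks coincide outside the collar $S^3\times[0,1]$, so they represent the same generator
\[
g\in H_2(P,\partial P)\cong H_2(P)\cong\Z.
\]

\section{The invariant of a $\Z$-disk}
\label{sec:Invariant}

In this section we attach an element of $\G_K/\langle t\rangle$ to a $\Z$-disk $D\subset P$ with boundary $K$. Let $N:=P\setminus\nu D$, so that $\partial N=E_K\cup(D\times S^1)$. By excision, the sequence of the pair $(P,N)$ reads
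\[
0\to H_2(N)\to H_2(P)\to\Z\to H_1(N)\to0,
\]
where $\Z$ is generated by a meridional disk. Since $H_1(N)\cong\Z$, the meridian generates $\pi_1(N)$ and $H_2(N)\cong H_2(P)$. In particular, the universal cover $N^\infty$ has boundary $E_K^\infty\cup(D\times\R)$.

\begin{lemma}
\label{lem:Homology}
The module $H_2(N^\infty,E_K^\infty)$ is free of rank one. It has a generator $a$, unique up to powers of $t$, that maps to $g\in H_2(P,\partial P)$. Moreover:
\begin{enumerate}
\item $\partial a$ generates $H_1(E_K^\infty)$;
\item $\lambda(e,a)=1$ for some $e\in H_2(N^\infty)=\pi_2(N)$;
\item if relative cycles $A,A'$ both represent $a$, and $\partial A$ misses all translates of $\partial A'$, then
\begin{equation}
\label{eq:Key}
\lambda(A,A')=\lk_t(\partial A,\partial A')-\frac1{\Delta_K}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H:=H_2(N^\infty)$, a finitely generated $\Lambda$-module. There is an exact sequence
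\begin{equation}
\label{eq:Sequence}
0\to H\to H_2(N^\infty,E_K^\infty)\xrightarrow{\ \partial\ }H_1(E_K^\infty)\to0.
\end{equation}
The homology of $(N^\infty,D\times\R)$ vanishes below degree two and equals $H$ in degree two. By duality and universal coefficients, $\lambda$ therefore identifies the middle term of \eqref{eq:Sequence} with $\overline{\Hom_\Lambda(H,\Lambda)}$. In particular $H$ is torsion-free. The Milnor exact sequence gives $H/(t-1)H\cong H_2(N)\cong\Z$, so localizing at the prime $(t-1)$ shows that $H$ has rank one. Thus $H$ is isomorphic to a nonzero ideal $I$ of the unique factorization domain $\Lambda$, and $\Hom_\Lambda(I,\Lambda)=\gcd(I)^{-1}\Lambda$ is free of rank one.

Let $a$ generate the middle term of \eqref{eq:Sequence}. Then (1) holds, so $H_1(E_K^\infty)$ is cyclic with annihilator $(\Delta_K)$. Hence $H$ is generated by an element $e$ that maps to $-\Delta_Ka$. Since $-\Delta_K(1)=1$, the classes $a$ and $e$ map to the same generator of $H_2(P,\partial P)$. After a change of sign this generator is~$g$, and $a$ is then unique up to powers of $t$.

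By duality $\lambda(e,a)=\pm t^k$ for some $k$. The polynomial $\lambda(e,e)=-\Delta_K\lambda(e,a)$ is symmetric and takes the value $g\cdot g=1$ at $t=1$. So $\lambda(e,a)=1$, which is (2).

For (3), choose a chain $F$ in $E_K^\infty$ with $\partial F=\Delta_K\,\partial A$. The cycle $F-\Delta_KA$ represents $e$, by \eqref{eq:Sequence}. Pushing $F$ into the interior and intersecting with $A'$ gives
\[
1=\lambda(e,a)=\Delta_K\lk_t(\partial A,\partial A')-\Delta_K\lambda(A,A').\qedhere
\]
\end{proof}

Reducing \eqref{eq:Key} modulo $\Lambda$ gives $\Bl_K(\partial a,\partial a)=1/\Delta_K$. We can therefore define
\[
x(D):=[\partial a]\in\G_K/\langle t\rangle.
\]
The definition can be phrased using the homotopy equivalent pair $(P\setminus D,S^3\setminus K)$ in place of $(N,E_K)$. So $x(D)$ is preserved by every homeomorphism of $P$ that is the identity on $\partial P$ and fixes~$g$. In particular, it depends only on the class of $D$ in $\mathcal D(K)$.

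\section{Crossing change $\Z$-disks}
\label{sec:Crossing}

We compute the invariant of $D_\gamma$ (Section~\ref{sub:Dgamma}) and show that crossing circles realize all of $\G_K$ (Section~\ref{sub:Realize}).

\subsection{The disk of a surgery curve}
\label{sub:Dgamma}

\begin{definition}[{\cite[Section 4.1]{CDM24}}]
\label{def:Dgamma}
Let $\gamma$ be a surgery curve, and choose an isotopy $f_s$ as in Section~\ref{sub:Model} such that $f_1(K)$ misses the attaching region of $h^2$. The trace of $K$ runs from $K\subset\partial P$ to a copy of $J$ in $\partial D^4$. The disk $D_\gamma$ is the union of this trace with a $\Z$-disk $D'\subset D^4$ for $J$.
\end{definition}

The next proposition holds for all choices of $f_s$ and $D'$. It will follow from Proposition~\ref{prop:Injective} that these choices do not affect the isotopy class.

\begin{proposition}
\label{prop:Value}
The disk $D_\gamma$ is a $\Z$-disk, and $x(D_\gamma)$ is represented by $[\wt\gamma]$.
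\end{proposition}

\begin{proof}
Up to a collar, the exterior $N$ of $D_\gamma$ is obtained from $D^4\setminus\nu D'$ by attaching $h^2$ upside down, along a meridian of $c$. The meridian and longitude of $c$ both have linking number zero with $f_1(K)$, so this attaching circle has linking number zero with $J$. It is thus nullhomotopic in $D^4\setminus\nu D'$, and $\pi_1(N)\cong\Z$.

A nullhomotopy and the cocore of $h^2$ form a sphere in $N$ that meets the disk $C_\gamma\subset N$ transversely in one point. A lift of $C_\gamma$ therefore generates $H_2(N^\infty,E_K^\infty)\cong\Lambda$. It maps to $g$, so we may take it for $a$. Its boundary is a lift of $\gamma$.
\end{proof}

\subsection{Realization by crossing circles}
\label{sub:Realize}

\begin{proposition}
\label{prop:Realize}
For each $x\in\G_K$ there is a crossing circle $\gamma$ with $[\wt\gamma]=x$ and $L(\gamma)=1/\Delta_K$.
\end{proposition}

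\begin{proof}
Take two nearby, oppositely oriented meridians of $K$ on $\partial E_K$. Join them by an embedded band $b\subset E_K$ that respects their orientations and meets $\partial E_K$ only at its ends. The band sum~$\gamma$, pushed slightly into $E_K$, is a crossing circle: it bounds the union of $b$ with two meridional disks. It represents the commutator of a meridian with the element $w\in\pi_1(E_K)$ traced out by $b$, and $w$ can be chosen freely. If $w$ lifts to a loop with class $y\in H_1(E_K^\infty)$, then $[\wt\gamma]=(t-1)y$. Since $\Delta_K(1)=-1$, the element $t-1$ is invertible modulo $\Delta_K$, so we can arrange that $[\wt\gamma]=x$.

The error $L(\gamma)-1/\Delta_K$ lies in $\Lambda$ because $x\in\G_K$. It is symmetric and vanishes at $t=1$, so it is an integer combination of the polynomials $\sigma_k:=t^k+t^{-k}-2$ with $k\geq1$. We remove it by changing $b$.

Consider a crossing change of $\gamma$ with itself in a small ball in $E_K$. Say that it has \emph{height} $k\geq0$ if the two strands of $\wt\gamma$ lie in lifts of the ball that differ by $t^{\pm k}$. Such a change preserves $[\wt\gamma]$ and adds $\pm\sigma_k$ to $L(\gamma)$, according to its sign. Indeed, each of the two strands of $\gamma$ passes through the strand of $\ell$ that accompanies the other, which contributes $\pm(t^k+t^{-k})$, and restoring the framing of $\ell$ to $-1$ contributes $\mp2$.

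Between the two long edges of $b$, the curve $\gamma$ goes once around $K$. In $\wt\gamma$, these edges thus lie on consecutive lifts of $b$. We use two moves.
\begin{itemize}
\item Add a full twist to $b$. This is one crossing change of height $1$.
\item For $d\geq2$, push a finger out of $b$, lead it $d-1$ times around $K$, and clasp it with $b$ by passing the band through itself. This consists of four crossing changes, of heights $d$, $d-1$, $d-1$ and $d-2$.
\end{itemize}
The twist and the clasp can have either handedness, and the new band is again embedded. So for each $d\geq1$ we can change the coefficient of $\sigma_d$ in the error by either of $\pm1$, without affecting those of $\sigma_k$ for $k>d$. Working down from the top degree reduces the error to zero.
\end{proof}

\begin{lemma}
\label{lem:Surgery}
A curve $\gamma$ as in Proposition~\ref{prop:Realize} is a surgery curve.
\end{lemma}

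\begin{proof}
Let $Y\subset E_K^\infty$ be the preimage of $E_K\setminus\nu\gamma$, and let $\wt m$ be a meridian of $\wt\gamma$. The module $H_1(Y)/\Lambda\wt m=H_1(E_K^\infty)$ is generated by $\wt\ell$. Choose a chain $F$ in $E_K^\infty$ with $\partial F=\Delta_K\wt\ell$. Then $\sum_k(F\cdot t^k\wt\gamma)\,t^k=\Delta_KL(\gamma)=1$, so puncturing $F$ gives $\Delta_K\wt\ell=\wt m$ in $H_1(Y)$. Hence $\wt\ell$ generates $H_1(Y)$, and $H_1(E_J^\infty)=H_1(Y)/\Lambda\wt\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Existence}]
Condition (2) says that $\G_K$ is nonempty. So the invariant $x(D)$ gives $(1)\Rightarrow(2)$, and Proposition~\ref{prop:Realize} with Lemma~\ref{lem:Surgery} gives $(2)\Rightarrow(3)$. Condition (3) is a special case of (4), and Proposition~\ref{prop:Value} gives $(4)\Rightarrow(1)$.
\end{proof}

\section{The classification of $\Z$-disks}
\label{sec:Classification}

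It remains to show that $x(D)$ determines $D$. The main step is to find a disk in the complement of $D$ along which $P$ can be blown down.

\begin{proposition}
\label{prop:BlowDown}
Let $D\subset P$ be a $\Z$-disk with boundary $K$ and exterior $N$. Let $\gamma$ be a crossing circle such that $[\wt\gamma]$ represents $x(D)$ and $L(\gamma)=1/\Delta_K$. Then $\gamma$ bounds an embedded disk $A\subset N$ with the following properties:
\begin{enumerate}
\item $A$ represents $g$ and induces the framing $-1$ on $\gamma$;
\item $B:=P\setminus\nu A$ is a $4$-ball, and $D$ is a $\Z$-disk in $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an immersed disk.} Choose $a$ in Lemma~\ref{lem:Homology} so that $\partial a=[\wt\gamma]$. The loop $\wt\gamma$ bounds a singular disk in the simply connected space $N^\infty$. The class of this disk differs from $a$ by an element of $H_2(N^\infty)=\pi_2(N)$, so after adding a sphere it equals $a$. Thus $\gamma$ bounds a generically immersed disk $A$ in $N$ with a lift $\wt A$ representing $a$.

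For $k\geq0$, let $m_k$ be the signed number of double points of $A$ with group element $t^{\pm k}$. These integers are the coefficients of $\mu(A)$. Add local kinks so that $m_0=0$. Let $A'$ be a normal push-off of $A$ with boundary $\ell$, and let $\eu(A)$ be the normal Euler number relative to $\ell$. Counting intersections and applying \eqref{eq:Key} gives
\[
\eu(A)+\sum_{k\geq1}m_k(t^k+t^{-k})=\lambda(\wt A,\wt A')=L(\gamma)-\frac1{\Delta_K}=0.
\]
Hence $\eu(A)=0$ and $\mu(A)=0$. Choose Whitney disks $\W$ for $A$ in $N$.

\smallskip
\emph{Step 2: an embedded disk.} Now regard $A$ and $\W$ as lying in $P$. Then $\W$ is still a collection of Whitney disks, and the count $\tau(A,\W)$ is the same. The disk $A$ represents $g$, so $A\cdot y\equiv y\cdot y\pmod2$ for all $y\in H_2(P)$. The embedded disk $C_\gamma$ also has boundary $\gamma$ and represents $g$. Since $\pi_2(P)\cong H_2(P,\partial P)$, the two disks are homotopic in $P$ rel.\ boundary. Theorem~\ref{thm:Embed}(2), applied in $P$, gives $\tau(A,\W)=0$.

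By Lemma~\ref{lem:Homology}(2), we can now apply Theorem~\ref{thm:Embed}(1) in $N$. After a regular homotopy rel.\ boundary, $A$ is embedded in $N$ and meets an immersed sphere $S$ in $N$ transversely in one point. Its class is still $g$ and $\eu(A)$ is still zero, so (1) holds.

\smallskip
\emph{Step 3: the complement.} The punctured sphere $S$ contracts the meridian of $A$ in $N\setminus\nu A$. Removing $\nu A$ therefore changes neither $\pi_1(N)$ nor $\pi_1(P)$. Thus $\pi_1(B\setminus D)\cong\Z$ and $B$ is simply connected. Moreover $\partial B=S^3_{-1}(\gamma)\cong S^3$ and $\chi(B)=\chi(P)-1=1$. So $B$ is contractible, and it is a ball by Theorem~\ref{thm:Tools}(1).
\end{proof}

\begin{proposition}
\label{prop:Injective}
If $D_0,D_1\subset P$ are $\Z$-disks with boundary $K$ and $x(D_0)=x(D_1)$, then they are isotopic rel.\ boundary.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:Realize} provides a single curve $\gamma$ to which Proposition~\ref{prop:BlowDown} applies for both $D_0$ and $D_1$. Let $A_0,A_1$ be the resulting disks and $B_0,B_1$ the complementary balls. Since $A_0$ and $A_1$ induce the same framing on $\gamma$, the identity of $\partial P$ extends to a homeomorphism
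\[
\Phi\colon\partial P\cup\overline{\nu A_0}\to\partial P\cup\overline{\nu A_1}
\]
that takes $A_0$ to $A_1$. It restricts to a homeomorphism $\partial B_0\to\partial B_1$, which we extend over the balls by coning.

Now $\Phi(D_0)$ and $D_1$ are $\Z$-disks in the ball $B_1$ with the same boundary. By Theorem~\ref{thm:Tools}(2), we can alter $\Phi$ in the interior of $B_0$ so that $\Phi(D_0)=D_1$. The homeomorphism $\Phi\colon P\to P$ is the identity on $\partial P$, and it fixes $g$ because $\Phi(A_0)=A_1$. By Theorem~\ref{thm:Tools}(3), it is isotopic to the identity rel.\ boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The map $x\colon\mathcal D(K)\to\G_K/\langle t\rangle$ is injective by Proposition~\ref{prop:Injective}, and it sends $D_\gamma$ to the class of $[\wt\gamma]$ by Proposition~\ref{prop:Value}. This proves (2). By Proposition~\ref{prop:Realize} and Lemma~\ref{lem:Surgery}, every element of $\G_K/\langle t\rangle$ is the image of a crossing change $\Z$-disk. Together with injectivity, this proves (1) and (3).
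\end{proof}

\section{Enumerating unitary units}
\label{sec:Units}

This section proves Theorem~\ref{thm:Count}. Until the final proof, assume that $n\neq0,-1$. In the ring $R:=\Lambda/(\Delta_n)$ we have $n(t+t^{-1}-2)=1$. So $n$ is invertible, and $\xi:=n(t-1)$ satisfies
\[
\xi+\overline\xi=1,\qquad \xi\overline\xi=-n,\qquad t=1+\xi/n=\xi^2/n.
\]
These formulas identify $R$ with $\OO[1/n]$, where $\OO:=\Z[\xi]/(\xi^2-\xi-n)$. For $u=a+b\xi$ with $a,b\in\Z[1/n]$, we have $u\overline u=a^2+ab-nb^2$.

Let $p$ be a prime dividing $n$. By Hensel's lemma, $X^2-X-n$ has a root $r\in p\Z_p$ in the $p$-adic integers. The other root $1-r$ is a unit. Define a homomorphism $v_p\colon R^\times\to\Z$ by $v_p(a+b\xi):=\ord_p(a+br)$. Then $v_p(\xi)=v_p(t)=\ord_p(n)$. The linear map $(a,b)\mapsto(a+br,a+b(1-r))$ has determinant $1-2r\in\Z_p^\times$, so
\begin{equation}
\label{eq:Valuation}
\min(\ord_pa,\ord_pb)=\min(v_p(u),v_p(\overline u)).
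\end{equation}
For $u\in U_n$ the right-hand side is $-|v_p(u)|$.

Set $\varepsilon:=1$ if $4n+1$ is positive and not a square, that is, if $n>0$ and $\Delta_n$ is irreducible. Set $\varepsilon:=0$ otherwise.

\begin{lemma}
\label{lem:Valuations}
The homomorphism $v=(v_p)_{p\mid n}\colon U_n\to\Z^{\Omega(n)}$ has kernel isomorphic to $\{\pm1\}\times\Z^\varepsilon$, and its image has finite index.
\end{lemma}

\begin{proof}
By \eqref{eq:Valuation}, the kernel consists of the integer solutions of $(2a+b)^2-(4n+1)b^2=4$. If $\varepsilon=1$, this is Pell's equation, whose solution group is $\{\pm1\}\times\Z$. If $n\leq-2$, then $b=0$. If $4n+1=s^2$, then the left-hand side is the product of the integers $2a+b\pm sb$. They have the same parity, so both equal $2$ or both equal $-2$, and again $b=0$.

For the image, it suffices to find for each $p\mid n$ an element $z\in\OO\setminus p\OO$ with $z\overline z=\pm p^h$ and $h\geq1$. Indeed, \eqref{eq:Valuation} then shows that $z/\overline z\in U_n$ has $v_p=\pm h$ and $v_q=0$ for $q\neq p$.

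If $4n+1=s^2$, then $\OO$ is the ring of pairs of integers that are congruent modulo $s$, and the involution swaps the entries. Take $z=(p^h,1)$ with $p^h\equiv1\pmod s$. Otherwise $\OO$ is an order in a quadratic field, so its Picard group is finite \cite[Theorem~I.12.12]{Neu99}. The ideal $\mathfrak p=(p,\xi)$ satisfies $\mathfrak p\overline{\mathfrak p}=(p)$, so it is invertible and some power $\mathfrak p^h$ has a generator $z$. Then $z\overline z=\pm p^h$. Also $z\notin p\OO$, because $z$ divides $\xi^h$ and $\xi^h\equiv\xi\pmod{p\OO}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Count}]
Fix $x\in\G_K$. For $u\in\Lambda/(\Delta_n)$, the element $ux$ lies in $\G_K$ exactly when $u\overline u=1$. So Theorem~\ref{thm:Main} gives the bijection with $U_n/\langle t\rangle$.

For $n=0$ the ring $\Lambda/(\Delta_n)$ is zero. For $n=-1$ it is the ring of Eisenstein integers, whose six units are the powers of $t$. For $n=1$, the units are $\pm\xi^j$, where $\xi$ is the golden ratio and has norm~$-1$. As $t=\xi^2$, we get $U_1=\{\pm1\}\times\langle t\rangle$.

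Now let $|n|\geq2$. Then $v(t)\neq0$, so by Lemma~\ref{lem:Valuations} the group $U_n/\langle t\rangle$ is finitely generated of rank $\Omega(n)+\varepsilon-1$. This rank is zero exactly when $n=-p^k$, or when $n$ is a prime power of the form $m(m+1)$, which means that $n=2$. For $n=2$ we have $v_2(t)=1$, so $U_2=\{\pm1\}\times\langle t\rangle$.

Finally let $n=-p^k$, so that $v_p(t)=k$. Suppose that $v_p(U_n)\neq k\Z$. Then $v_p(U_n)=j\Z$ for some $j$ with $0<j\leq k/2$. Choose $u\in U_n$ with $v_p(u)=j$. By \eqref{eq:Valuation}, $p^ju=a+b\xi$ with $a,b\in\Z$, and $b\neq0$ because $u\neq\pm1$. Taking norms,
\[
p^{2j}=(a+b/2)^2+(p^k-1/4)\,b^2>p^k-1,
\]
which forces $k=2j$. So if $k$ is odd, then $v_p(U_n)=k\Z$ and $U_n=\{\pm1\}\times\langle t\rangle$. If $k$ is even, then $w:=\xi/p^{k/2}$ lies in $U_n$ and has $v_p(w)=k/2$. Hence $U_n=\{\pm1\}\times\langle w\rangle$, and since $t=-w^2$, the quotient $U_n/\langle t\rangle$ is cyclic of order four.
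\end{proof}

\end{document}
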